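# The dimension–time tradeoff for A\*: arbitrary norms, unweighted graphs, and no tie-breaking oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eden, Indyk and Xu showed that A\* with a $d$-dimensional $\ell_\infty$ heuristic scans $\Theta(n/d)$ superfluous vertices per query, on average, on the hardest $n$-vertex graphs. Their lower bound needs edge weights and is specific to $\ell_\infty$. Their upper bound assumes that ties are broken optimally. We remove all three restrictions. The lower bound holds on unweighted graphs for every $d$-dimensional norm, even one designed for the graph. The upper bound holds on every graph with one fixed, efficient tie-breaking rule. Up to a factor $d^{o(1)}$, the lower bound persists on unweighted graphs of maximum degree three. We also show that for $\ell_p$ with $p<\infty$ no dimension guarantees sublinear overhead, and we determine the tradeoff for heuristics stored in an arbitrary data structure.

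## 1. Introduction

### 1.1 Setting

We use the model of [EIX]. Graphs are connected and undirected, with vertex set $[n]$ and positive edge weights $w$. The distance is $\delta$. Logarithms are to base 2.

A heuristic $h:[n]^2\to\mathbb R$ is *consistent* if $h(t,t)=0$ and $h(u,t)\le w(u,v)+h(v,t)$ for all $t$ and all edges $uv$. It then satisfies
$$h(u,t)\le \delta(u,v)+h(v,t)\quad\text{for all }u,v,t, \tag{1}$$
and in particular $h\le\delta$.

On a query $(s,t)$, A\* repeatedly scans an open (reached but unscanned) vertex $u$ minimizing $g(u)+h(u,t)$, where $g(u)$ is the length of the best known path to $u$. It stops after scanning $t$. For consistent $h$, the following facts hold under every tie-breaking rule [HNR]:

- Every $u$ with $\delta(s,u)+h(u,t)<\delta(s,t)$ is scanned.
- No $u$ with $\delta(s,u)+h(u,t)>\delta(s,t)$ is scanned.
- A\* returns a shortest path, all of whose vertices have been scanned.

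The *overhead* of a query is the number of scanned vertices minus the largest number of vertices on a shortest $s$–$t$ path. The *average overhead* is its mean over independent uniform $s,t$.

A *norm heuristic* has the form $h(u,t)=\|\pi(u)-\pi(t)\|_X$, where $\pi$ maps the vertices into a real normed space $X$. Its dimension is $\dim X$. It is consistent exactly when $\pi$ is 1-Lipschitz. The paper [EIX] considers $X=\ell_p^d$. We allow any $X$, chosen after seeing the graph.

### 1.2 Best previous results

The following results are due to Eden, Indyk and Xu [EIX], numbered as in the arXiv version.

- **Theorem 1.6.** On an unweighted graph, the average overhead is $\tilde\Omega(n)$ for $\ell_p^d$ when $p<\infty$ and $d=o(n/\log n)$, and for $\ell_\infty^d$ when $d=o(\log n)$.
- **Theorem 1.7.** On weighted graphs, it is $\Omega(n/d)$ for $\ell_\infty^d$. For $d$ below $\sqrt n$, this also holds on weighted grids.
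- **Theorem 1.8.** On weighted graphs, it is $\Omega(n/L)$ if a fixed decoder computes $h(u,t)$ from $L$-word labels of $u$ and $t$.
- **Theorem 1.10.** An $\ell_\infty^d$ heuristic achieves $O(n/d)$, assuming that A\* breaks ties so as to minimize its total running time.
- **Theorem 1.12.** A labeling heuristic, which is not a norm heuristic, achieves $O(n/L)$, assuming unique shortest paths.

I know of no later improvement of these bounds. Recent related work concerns learned compression of landmarks [AAC] and comparisons of tie-breaking rules for a fixed heuristic [TB].

### 1.3 New results

Below, $c>0$ is a small absolute constant, $C$ is a large one, and $n$ is sufficiently large. **All lower bounds hold under every tie-breaking rule**, including the optimal one.

The *lexicographic rule* breaks ties in favor of the lexicographically first path from $s$. It is defined precisely in Section 2.

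**Theorem 1 (main theorem).**

(a) For every graph and every $d\ge1$, some consistent $\ell_\infty^d$ heuristic has average overhead at most $2n/(d+1)$ under the lexicographic rule. If shortest paths are unique, some consistent $\ell_\infty^d$ heuristic achieves this bound under every rule.

(b) For $1\le d\le cn$, there is an unweighted $n$-vertex graph, of diameter at most 11 and with $O(n+d^2)$ edges, on which every consistent norm heuristic of dimension at most $d$ has average overhead at least $cn/d$.

For example, to guarantee overhead $n^{0.9}$ on unweighted graphs, $\ell_\infty$ heuristics were known to need dimension $\Omega(\log n)$. The answer is $\Theta(n^{0.1})$, and no other norm does better.

**Theorem 2 (degree three).** In each case below, there is an unweighted $n$-vertex graph of maximum degree 3 and diameter $O(\log n)$ on which every consistent heuristic of the stated type has at least the stated average overhead.

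| | Heuristic | Range | Average overhead |
|---|---|---|---|
| (a) | any norm of dimension $\le d$ | $1\le d\le c\sqrt n$ | $cn/d$ |
| (b) | $\ell_\infty^d$ | $1\le d\le cn/\log n$ | $cn/d$ |
| (c) | any norm of dimension $\le d$ | $d\ge1$, $E(d)\le n$ | $n/E(d)$ |

Here $E(d)=d\cdot2^{C\sqrt{\log(d+1)}}$. The graphs in (b) and (c) are explicit.

**Theorem 3 (no dimension suffices for $p<\infty$).** There is an unweighted planar $n$-vertex graph of diameter at most 10 on which every consistent $\ell_p$ heuristic has average overhead at least $cn$, for every $1\le p<\infty$ and every dimension.

This removes both the dimension restriction and the logarithmic loss from the case $p<\infty$ of [EIX, Theorem 1.6].

An *$S$-bit scheme* is any family of at most $2^S$ functions $[n]^2\to\mathbb R$. Given a graph, preprocessing selects a consistent member. This models any $S$-bit data structure from which $h(u,t)$ is computed using only $u$ and $t$, with no limit on time.

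**Theorem 4 (total memory).** Fix an $S$-bit scheme, with $S\ge1$.

(a) If $S\le cn^2$, there is an unweighted graph of diameter at most 10 on which every consistent member has average overhead at least $c\min\{n,n^2/S\}$.

(b) If $S\le cn^2\log n$, there is a graph with weights in $\{1,\dots,2n\}$ on which every consistent member has average overhead at least $c\min\{n,(n^2\log n)/S\}$. For polynomially bounded integer weights, this is optimal up to a constant factor.

Taking $S=O(nL\log n)$ recovers the bound $\Omega(n/L)$ for labels. It now holds even if the decoder has $O(nL)$ words of graph-dependent parameters, as a trained model might. The instances in [EIX, Theorem 1.8] that force overhead $T$ are described by $O(n^2/T^2)$ words, so they cannot give a larger bound on total memory. The correct bound is $\Theta(n^2/T)$ words.

Finally, averaging over queries is essential to the upper bounds.

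**Theorem 5 (worst-case queries).** Consider either all norm heuristics of dimension at most $cn$, or a fixed $S$-bit scheme with $S\le cn^2$. There is an unweighted $n$-vertex graph of diameter 3 on which each consistent heuristic in the class has overhead at least $cn$ on some query.

### 1.4 Ideas and credit

The upper bound keeps the random beacons and the symmetry argument of [EIX], who also used tree traversals in their labels. The new point is that a beacon distance, perturbed by a suitable postorder number, remains 1-Lipschitz even when shortest paths are not unique.

The lower bounds use a version of the parallel-path gadget of [EIX, Section 3.1]. The main task is to force a *large fraction* of pairs to be contracted in every low-dimensional norm. Classical dimension bounds for arbitrary norms [AR, Ma] use norming functionals and sign patterns, but only assert that some pair is distorted. We turn each preserved distance into an affine independence condition and then count zero patterns [RBG].

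Theorem 2(c) replaces counting by the Behrend-type midpoint argument of Alon, Moitra and Sudakov [AMS]. Related layered graphs were used for hub labelings in [KUV].

## 2. The upper bound: proof of Theorem 1(a)

### 2.1 The lexicographic rule

Compare paths from $s$ lexicographically as sequences of vertex numbers, with a proper prefix coming first. For each open vertex, A\* keeps the lexicographically first of the shortest paths found so far. Among the open vertices minimizing $g+h$, it scans the one whose path is first.

Path comparisons take constant time. Keep the candidate paths in an order-maintenance list [DS]. When a vertex is scanned, insert the one-edge extensions of its path immediately after that path, following its sorted adjacency list.

Let $P_s(v)$ be the lexicographically first shortest $s$–$v$ path. Its prefix ending at $u$ is $P_s(u)$, since otherwise we could replace that prefix by an earlier one. These paths therefore form a tree $T_s$, in which we order children by vertex number.

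Write $u\lhd_s v$ if $P_s(u)$ precedes $P_s(v)$ and is not a prefix of it. Let $\tau_s(v)\in[n]$ be the postorder number of $v$ in $T_s$. Then $\tau_s(u)<\tau_s(v)$ exactly when $u$ is a proper descendant of $v$ or $u\lhd_s v$.

**Lemma 6.** With a consistent heuristic and the lexicographic rule, vertices are scanned in increasing lexicographic order of
$$\kappa(v)=\big(\delta(s,v)+h(v,t),\ P_s(v)\big).$$

*Proof.* We show by induction that the next scanned vertex is the unscanned $v$ of least $\kappa$, and that its stored path is $P_s(v)$.

By consistency and the prefix convention, $\kappa$ strictly increases along each path $P_s(v)$. The claim therefore holds for $s$. At a later step, the parent of $v$ in $T_s$ has smaller $\kappa$ and has been scanned. So $v$ is open with current key $\kappa(v)$. Every other open vertex $v'$ has current key at least $\kappa(v')>\kappa(v)$. ∎

### 2.2 Perturbed beacon coordinates

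Choose $\varepsilon>0$ so that $\varepsilon n$ is at most every positive difference between the lengths of two walks with at most $2n$ edges, the empty walk included. For integer weights, take $\varepsilon=1/n$. Define
$$F_b(v)=\delta(b,v)+\varepsilon\,\tau_b(v).$$

**Lemma 7.** The function $F_b$ is 1-Lipschitz.

*Proof.* Take an edge $uv$ with $\delta(b,v)\ge\delta(b,u)$. If $\delta(b,v)-\delta(b,u)<w(u,v)$, the gap is at least $\varepsilon n$. The perturbation changes the difference by less than that.

Otherwise, $P_b(u)$ followed by $v$ is a shortest path, so $P_b(v)$ equals or precedes it. The path $P_b(v)$ is not a prefix of $P_b(u)$, because $v$ is farther from $b$. Hence either $P_b(u)$ is a prefix of $P_b(v)$, or $v\lhd_b u$. In both cases $\tau_b(v)<\tau_b(u)$. Therefore
$$0\le w(u,v)-\varepsilon n<F_b(v)-F_b(u)<w(u,v).\qquad∎$$

### 2.3 General graphs

Put $k=\lfloor d/2\rfloor$. If $k=0$, the zero heuristic suffices. Otherwise choose independent uniform beacons $b_1,\dots,b_k$. For each beacon $b$, use the two coordinates $\delta(b,\cdot)$ and $F_b$. By Lemma 7, the resulting $\ell_\infty$ heuristic is consistent.

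Fix $u$ and $t$. For any vertex $b$, put
$$\sigma(b)=\delta(b,t)-\delta(b,u),\qquad \operatorname{score}(b)=\big(\sigma(b),\ \mathbf 1[u\lhd_b t]\big).$$
Scores are ordered lexicographically, and the score function does not depend on the beacons. The two coordinates of a beacon $b$ give
$$h(u,t)\ge\sigma(b),\quad\text{with strict inequality if }u\lhd_b t. \tag{2}$$

Suppose that the query $(s,t)$ scans $u$ and that $u\notin P_s(t)$. By Lemma 6, $\kappa(u)<\kappa(t)$. So either $h(u,t)<\sigma(s)$, or $h(u,t)=\sigma(s)$ and $u\lhd_s t$. In both cases, (2) gives $\operatorname{score}(s)>\operatorname{score}(b_i)$ for every $i$.

The vertices $s,b_1,\dots,b_k$ are independent and identically distributed. So $s$ has the strictly largest score with probability at most $1/(k+1)$. Summing over $u$ and averaging over $t$ bounds the expected average overhead by $n/(k+1)\le2n/(d+1)$. Some choice of beacons achieves this bound.

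### 2.4 Unique shortest paths and arbitrary ties

Let $\tau'_b$ be the postorder of $T_b$ with the order of children reversed, and put $F'_b=\delta(b,\cdot)+\varepsilon\tau'_b$. Every edge with $\delta(b,v)=\delta(b,u)+w(u,v)$ is now a tree edge. So the proof of Lemma 7 also applies to $F'_b$. Use the coordinates $F_b,F'_b$ for each beacon.

Suppose that $u$ is scanned under some rule and is not on the shortest $s$–$t$ path. Then
$$h(u,t)\le\sigma(s)\le\delta(u,t)-\varepsilon n.$$
If $u$ were an ancestor of $t$ in the tree of a beacon $b$, we would have $h(u,t)\ge F_b(t)-F_b(u)>\delta(u,t)-\varepsilon n$, a contradiction. Hence $u$ precedes $t$ in at least one of the two postorders of $T_b$.

It follows that $\sigma(b)<h(u,t)\le\sigma(s)$ for every beacon $b$. The symmetry argument above finishes the proof. ∎

## 3. From contracted pairs to overhead

In all our lower-bound graphs, shortest paths with the same endpoints have the same number of edges. The overhead of a query is therefore the number of scanned vertices off the returned path. In particular, it is nonnegative.

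A *source gadget of size $k$* is attached to a vertex $a$ by one edge. It contains two sets $I_a,U_a$ of $k$ vertices each. We use two versions, both with unit weights.

- **Flat.** Two vertices $o,o'$ are adjacent to all of $U_a$. The vertices of $I_a$ are leaves attached to $o$, and $o'$ is joined to $a$.
- **Binary** (for $k$ a power of two). Two complete binary trees with roots $o,o'$ share the leaf set $U_a$. A third has leaf set $I_a$, and its root is joined to $o$. Again $o'$ is joined to $a$.

Both versions have at most $5k$ vertices. For each $s\in I_a$, all vertices of $U_a$ are equally far from $s$, and each lies on a shortest $s$–$a$ path.

**Lemma 8.** Let $h$ be consistent and let $t$ lie outside the gadget. If $h(a,t)<\delta(a,t)$, then every query $(s,t)$ with $s\in I_a$ has overhead at least $k-1$.

*Proof.* For $u\in U_a$, inequality (1) gives
$$\delta(s,u)+h(u,t)\le\delta(s,a)+h(a,t)<\delta(s,t).$$
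So all of $U_a$ is scanned. The returned path contains only one vertex of $U_a$. ∎

Even when $h=\delta$, an adversarial tie-breaking rule can scan all of $U_a$. Taking $k=\Theta(n)$ and $\Theta(n)$ targets shows that Theorem 1(a) must specify a rule for general graphs.

Say that a map $\pi$ *contracts* a pair $(a,b)$ if $\|\pi(a)-\pi(b)\|<\delta(a,b)$.

**Lemma 9.** Let $H$ be an unweighted graph, let $A,B\subseteq V(H)$ have $m$ vertices each, and let $\mathcal X$ be a class of normed spaces. Suppose that every 1-Lipschitz map from $H$ into a member of $\mathcal X$ contracts at least $\rho m^2$ pairs of $A\times B$.

For every $n\ge\max\{2|V(H)|,32m\}$, there is an unweighted $n$-vertex graph $G$ on which every consistent norm heuristic from $\mathcal X$ has average overhead at least $2^{-16}\rho n/m$. We may also require either of the following.

1. The graph $G$ has diameter at most $\operatorname{diam}H+8$ and at most $|E(H)|+2n$ edges, and it is planar if $H$ is.
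2. The graph $G$ has maximum degree 3 and diameter at most $\operatorname{diam}H+O(\log n)$, provided that $H$ has maximum degree 3 and $A,B$ are disjoint sets of vertices of degree at most 2.

*Proof.* Let $k$ be the largest power of two not exceeding $n/(16m)$. Then $k\ge2$ and $k\ge n/(32m)$.

Attach a source gadget of size $k$ to each $a\in A$. Attach a $k$-vertex tree to each $b\in B$ by an edge from its root. This uses at most $n/2+6km\le n$ vertices. Enlarge one of the trees to get exactly $n$ vertices. Flat gadgets and stars give property 1. Binary gadgets and balanced binary trees give property 2.

Distances within $H$ are unchanged. If $(a,b)$ is contracted and $t$ is in the tree at $b$, then
$$h(a,t)\le h(a,b)+h(b,t)<\delta(a,b)+\delta(b,t)=\delta(a,t).$$
By Lemma 8, each contracted pair gives at least $k^2$ queries with overhead at least $k/2$. Different pairs give different queries. The average overhead is thus at least $\rho m^2k^3/(2n^2)\ge2^{-16}\rho n/m$. ∎

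**Proof of Theorem 3.** We recall the classical fact that $K_{2,3}$ has no isometric embedding into $\ell_p$ for $1\le p<\infty$.

For $p>1$, the norm is strictly convex. Two points at distance 2 then have only one point at distance 1 from both, whereas $K_{2,3}$ requires three.

For $p=1$, use the pentagonal inequality (see [DL]). Real numbers $x_1,x_2,y_1,y_2,y_3$ satisfy
$$|x_1-x_2|+\sum_{i<j}|y_i-y_j|\le\sum_{i,j}|x_i-y_j|.$$
To see this, write each distance as the measure of the thresholds separating its endpoints. A threshold exceeded by $\alpha$ of the $x_i$ and $\beta$ of the $y_j$ contributes $(\alpha-\beta)(\alpha-\beta+1)\ge0$ to the right side minus the left side. Summing over coordinates gives the same inequality in $\ell_1$. For an isometric copy of $K_{2,3}$ it would read $8\le6$.

So every 1-Lipschitz map contracts some pair. Apply Lemma 9 with $H=K_{2,3}$, $A=B=V(H)$, $\rho=1/25$ and property 1. ∎

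## 4. Arbitrary norms: proof of Theorem 1(b)

**Lemma 10.** Let $\pi$ be a 1-Lipschitz map into a normed space $X$ that does not contract $(a,b)$, where $a\ne b$. There is an affine function $\phi:X\to\mathbb R$ with $\phi(\pi(v))\le\delta(a,v)$ for all $v$, and with equality whenever $v$ lies on a shortest $a$–$b$ path.

*Proof.* By Hahn–Banach, there is a linear functional $f$ of norm 1 with $f(\pi(b)-\pi(a))=\delta(a,b)$. Put $\phi(\xi)=f(\xi-\pi(a))$. Then $\phi\circ\pi$ is 1-Lipschitz, so
$$\delta(a,b)-\delta(v,b)\le\phi(\pi(v))\le\delta(a,v).$$
The two bounds agree on shortest paths. ∎

A *pattern* is a set $R\subseteq[m]^2$ in which every column $R_y=\{x:(x,y)\in R\}$ is nonempty. Given points $\xi_1,\dots,\xi_m$ in a real vector space, call $(x,y)$ *free* if
$$\xi_x\notin\operatorname{aff}\{\xi_{x'}:x'\in R_y\}.$$
Free pairs lie outside $R$. This definition involves no norm, which lets us handle all norms at once.

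**Lemma 11.** Let $\mathcal Z$ be a family of at most $2^{0.18M}$ subsets of an $M$-element set, and let $R$ be a uniformly random subset. With probability at least $1-2^{-0.07M}-100/M$, every $Z\in\mathcal Z$ disjoint from $R$ leaves at least $M/5$ elements outside $R\cup Z$.

*Proof.* A fixed set of size at least $M/4$ misses $R$ with probability at most $2^{-M/4}$. Take a union bound over $\mathcal Z$. By Chebyshev's inequality, $\Pr[|R|>0.55M]\le100/M$. Outside these bad events, $|R\cup Z|\le0.8M$ for every $Z\in\mathcal Z$ disjoint from $R$. ∎

**Lemma 12.** Let $d\ge1$ and $m\ge100(d+1)$. There is a pattern $R$, with no column equal to $[m]$, such that for all $\xi_1,\dots,\xi_m\in\mathbb R^d$, at least $m^2/5$ pairs outside $R$ are not free.

*Proof.* Let $\mathcal Z$ be the family of supports of the matrices $(\psi_y(\xi_x))_{x,y\in[m]}$, where the $\xi_x$ range over $\mathbb R^d$ and the $\psi_y$ over affine functions. The entries are polynomials of degree at most 2 in $v\le2m(d+1)\le m^2/50$ variables.

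The zero-pattern bound of [RBG] gives $|\mathcal Z|\le\binom{2m^2+v}{v}$. We recall its proof. For $Z\in\mathcal Z$, let $g_Z$ be the product of the entries indexed by $Z$. At a point where the support is $Z'$, this product is nonzero exactly when $Z\subseteq Z'$. By triangularity, the $g_Z$ are linearly independent. They have degree at most $2m^2$, and the bound follows.

Since $(e(1+2m^2/v))^v$ increases with $v$,
$$|\mathcal Z|\le\big(e(1+2m^2/v)\big)^v\le(101e)^{m^2/50}\le2^{0.18m^2}.$$

Choose $R$ satisfying the conclusion of Lemma 11, with no empty or full column. This is possible because, for $m\ge200$,
$$2^{-0.07m^2}+100/m^2+2m2^{-m}<1.$$

Now fix any points $\xi_x$. For each $y$, consider the vector space of affine functions vanishing on $\{\xi_{x'}:x'\in R_y\}$. For each free pair $(x,y)$, the functions that also vanish at $\xi_x$ form a proper subspace. A real vector space is not a finite union of proper subspaces. So we can choose $\psi_y$ in this space with $\psi_y(\xi_x)\ne0$ exactly when $(x,y)$ is free.

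The set of free pairs therefore belongs to $\mathcal Z$. It is disjoint from $R$, so the conclusion follows from the choice of $R$. ∎

**Proof of Theorem 1(b).** Take $m=100(d+1)$ and $R$ from Lemma 12. Let $H_R$ consist of a clique $a_1,\dots,a_m$ and vertices $b_1,\dots,b_m$, with $a_xb_y$ an edge exactly when $(x,y)\in R$. Its diameter is at most 3.

Let $\pi$ be a 1-Lipschitz map into a normed space of dimension at most $d$, and put $\xi_x=\pi(a_x)$. If $(x,y)\notin R$, then $\delta(a_x,b_y)=2$, and every $a_{x'}$ with $x'\in R_y$ lies on a shortest $a_x$–$b_y$ path.

Suppose that such a pair $(a_x,b_y)$ is not contracted. Lemma 10 gives an affine function equal to 0 at $\xi_x$ and to 1 at every $\xi_{x'}$ with $x'\in R_y$. So $(x,y)$ is free. By Lemma 12,
$$\|\pi(a_x)-\pi(b_y)\|<2\quad\text{for at least }m^2/5\text{ pairs }(x,y)\notin R. \tag{3}$$
Apply Lemma 9 with $A=\{a_x\}$, $B=\{b_y\}$, $\rho=1/5$ and property 1. ∎

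## 5. Degree three: proof of Theorem 2

### 5.1 Realizing a pattern

A *network* for a pattern $R$ is a directed graph with layers $0,\dots,J$ and arcs only from one layer to the next. Its first layer (the inputs) and its last layer (the outputs) are copies of $[m]$. Output $y$ must be reachable from input $x$ exactly when $(x,y)\in R$.

**Lemma 13.** Let $m,\Delta\ge2$. Suppose $R$ has a network with $\nu$ vertices and all in-degrees and out-degrees at most $\Delta$. Then there is an unweighted graph $H$ with maximum degree 3, $O(\nu\Delta+m\log m)$ vertices and diameter $O(J\log\Delta+\log m)$. It has distinct vertices $a_x,b_y,c_x$, where the $a_x$ and $b_y$ have degree at most 2, such that the following holds.

For a 1-Lipschitz map $\pi:H\to X$, let $\mathcal P$ be the set of pairs $(x,y)\notin R$ for which $(a_x,b_y)$ is not contracted. Then:

1. Every pair in $\mathcal P$ is free for the points $\xi_x=\pi(c_x)$.
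2. If $X=\ell_\infty^d$, then $\mathcal P$ is covered by $2d$ rectangles $A'\times B'$, each disjoint from $R$.

*Proof.* Delete the network vertices that are not reachable from an input. No output is deleted, since the columns of $R$ are nonempty. Put $\lambda=\lceil\log\Delta\rceil$ and $\ell=\lceil\log m\rceil$.

*Construction.* Replace each network vertex $v$ by an edge $v^-v^+$ and two complete binary trees of depth $\lambda$: an in-tree rooted at $v^-$ and an out-tree rooted at $v^+$. Omit the in-trees of inputs and the out-trees of outputs. Replace each arc $v\to v'$ by an edge between a leaf of the out-tree of $v$ and a leaf of the in-tree of $v'$, using each leaf at most once. Set $c_x=x^-$ for inputs and $b_y=y^+$ for outputs.

Take two more complete binary trees of depth $\ell$, with roots $z,z'$, and add the edge $zz'$. Let $a_1,\dots,a_m$ be distinct leaves of the first tree. Identify $c_1,\dots,c_m$ with distinct leaves of the second. Finally, join each $a_x$ to $c_x$ by a new path of length $2\ell$. The bounds on degree, size and diameter follow directly.

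*Distances.* Assign heights as follows.

- The first tree rises from its leaves at height 0 to $z$ at height $\ell$.
- The second tree rises from $z'$ at height $\ell$ to its leaves at height $2\ell$.
- Each new $a_x$–$c_x$ path rises from 0 to $2\ell$.
- For $v$ in layer $i$, the vertex $v^-$ has height $2\ell+i(2\lambda+2)$, and $v^+$ is one higher. The in-tree rises toward $v^-$, and the out-tree rises away from $v^+$.

Every edge joins consecutive heights, except the horizontal edge $zz'$. All $b_y$ have the same height $D$. So $\delta(a_x,b_y)\ge D$, with equality exactly when there is a strictly ascending path.

A strictly ascending path from $a_x$ that enters the first tree cannot continue past $z$. To reach $b_y$, it must instead follow the new path to $c_x$ and then follow arcs of the network. Thus $\delta(a_x,b_y)=D$ exactly when $(x,y)\in R$.

If $(x,y)\notin R$, then for every $x'\in R_y$ the route
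$$a_x\leadsto z\to z'\leadsto c_{x'}\leadsto b_y$$
has length $D+1$ and is therefore shortest.

*Part 1.* For $(x,y)\in\mathcal P$, Lemma 10 gives an affine function $\phi$ with $\phi(\xi_{x'})=2\ell+1$ for all $x'\in R_y$, and with $\phi(\xi_x)\le2\ell$. So $(x,y)$ is free.

*Part 2.* For each of the $2d$ signed coordinates $F=\pm\pi_i$, put
$$A_F=\{x:F(z)-F(a_x)=\ell\},\qquad B_F=\{y:F(b_y)-F(z)=D+1-\ell\}.$$
Every pair in $A_F\times B_F$ has $\delta(a_x,b_y)\ge D+1$, so this rectangle misses $R$.

If $(x,y)\in\mathcal P$, then $F(b_y)-F(a_x)=D+1$ for some $F$. This $F$ increases by exactly 1 along each edge of the shortest route through $z$. Hence $(x,y)\in A_F\times B_F$. ∎

**Proof of Theorem 2(a).** Take $m=100(d+1)$ and $R$ from Lemma 12. View $R$ itself as a two-layer network, with $\nu=2m$ and $\Delta=m$. Lemma 13 gives a graph with $O(d^2)$ vertices. By part 1 of that lemma, at least $m^2/5$ pairs are contracted. Apply Lemma 9 with property 2. ∎

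### 5.2 Patterns with small networks

Identify $[m]$ with $Q^r$, where $|Q|=q$. Suppose that
$$R=\Big\{(x,y):\sum_{i=1}^r\gamma(x_i,y_i)\in\Sigma\Big\}$$
for some $\gamma:Q^2\to\mathbb Z_K$ and $\Sigma\subseteq\mathbb Z_K$. Then $R$ has a network with
$$\nu\le(r+2)Km,\qquad\Delta\le\max\{q,K\},\qquad J=r+1. \tag{4}$$

To build it, represent input $x$ by $(x,0)$, and let each of the layers $1,\dots,r$ be $Q^r\times\mathbb Z_K$. From $(v,\sigma)$ in layer $i-1$, draw an arc to $(v',\sigma+\gamma(v_i,v'_i))$ for each $v'$ that agrees with $v$ outside coordinate $i$. The vertices of layer $r$ reachable from $(x,0)$ are then exactly the pairs $(y,\sum_i\gamma(x_i,y_i))$. Join $(y,\sigma)$ in layer $r$ to output $y$ when $\sigma\in\Sigma$.

**Proof of Theorem 2(b).** Choose $m=2^r$ with $8d\le m<16d$, and let
$$R=\{(x,y)\in\mathbb F_2^r\times\mathbb F_2^r:\langle x,y\rangle=0\}.$$
Every column contains $0$. By (4) with $q=K=2$, Lemma 13 gives a graph with $O(m\log m)$ vertices and diameter $O(\log m)$.

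The Hadamard matrix $((-1)^{\langle x,y\rangle})$ has operator norm $\sqrt m$. A rectangle $A'\times B'$ missing $R$ therefore satisfies $|A'||B'|\le\sqrt{m|A'||B'|}$. So it has at most $m$ pairs (Lindsey's lemma).

By Lemma 13, $|\mathcal P|\le2dm\le m^2/4$. There are $m(m-1)/2$ pairs outside $R$, so at least $m^2/8$ pairs are contracted. Apply Lemma 9 with property 2. ∎

**Proof of Theorem 2(c).** Put
$$j=\big\lceil\sqrt{\log(d+1)}\,\big\rceil,\quad q=2^{j+2},\quad r=j+8,\quad m=q^r,\quad K=rq^2,$$
and let $Q=\{1,\dots,q\}$. Squared Euclidean distances in $Q^r$ are integers smaller than $K$. So for some $\mu\ge1$, the set
$$Y=\{(x,y):|x-y|^2=\mu\}$$
has at least $m^2/(2K)$ pairs.

Let $R=\{(x,y):|x-y|^2<\mu\}$. It contains the diagonal and is disjoint from $Y$. It has a network as in (4), with $\gamma(\alpha,\beta)=(\alpha-\beta)^2$. Take $H$ from Lemma 13, and let $\pi$ be a 1-Lipschitz map into a normed space of dimension at most $d$.

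Partition $Y$ according to the value of $x+y$. There are at most $(2q)^r=2^rm$ classes. If $(x,y)$ and $(x',y')$ are distinct pairs in one class, then
$$x'-y=\tfrac12\big((x-y)+(x'-y')\big).$$
The right side is the midpoint of two distinct vectors of squared length $\mu$. Hence $|x'-y|^2<\mu$, that is, $x'\in R_y$.

Consider the pairs of $\mathcal P$ in one class. They are free by Lemma 13, so each of their points $\xi_x$ lies outside the affine hull of the others. These points are affinely independent, and so there are at most $d+1$ of them. Therefore
$$|\mathcal P\cap Y|\le(d+1)2^rm.$$

Our parameters satisfy
$$q^{r-2}=4^{r-2}\,2^{j^2+6j}\ge4^{r+1}(d+1)\ge4r2^r(d+1),$$
which gives $(d+1)2^rm\le m^2/(4K)$. At least $m^2/(4K)$ pairs are therefore contracted.

Since $j^2\le\log(d+1)+2j$, we have $m\le d\,2^{O(j)}$. Also $K=2^{O(j)}$. Hence $|V(H)|\le d\,2^{O(j)}$ and $\operatorname{diam}H=O(j^2)=O(\log n)$. For large enough $C$,
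$$E(d)\ge\max\{2|V(H)|,\ 2^{18}Km\}.$$
Lemma 9, with $\rho=1/(4K)$ and property 2, now gives average overhead at least $n/E(d)$. ∎

## 6. Total memory and worst-case queries

**Proof of Theorem 4.** Let $N=\lfloor n/2\rfloor$. In each part we choose an integer $m\ge1$, and the hypothesis on $S$ ensures $m\le n/32$. Put $k=\lfloor n/(16m)\rfloor\ge2$.

Take disjoint sets $A$ and $B$ of $m$ and $N$ vertices. Attach a flat source gadget of size $k$ to each $a\in A$. In part (a), add one hub adjacent to all of $A\cup B$. This uses at most $N+m(2k+3)+1\le n$ vertices. Attach the remaining vertices as leaves to one vertex of $A$. All vertex names are fixed before the random choices below.

Suppose that a consistent $h$ has $h(a,b)<\delta(a,b)$ for at least $mN/5$ pairs of $A\times B$. By Lemma 8, its average overhead is at least
$$\frac{mN}{5}\cdot\frac{k(k-1)}{n^2}=\Omega(n/m). \tag{5}$$

(a) Let $m=\lceil8S/N\rceil$, and add a uniformly random set $R\subseteq A\times B$ of edges. For each member $h$ of the scheme, put
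$$Z_h=\{(a,b)\in A\times B:h(a,b)\ge2\}.$$
There are at most $2^{mN/8}$ such sets. If $h$ is consistent, then $Z_h$ misses $R$.

By Lemma 11, we can choose $R$ so that every consistent member has $h(a,b)<2=\delta(a,b)$ for at least $mN/5$ pairs. Now (5) gives the claim.

(b) Let $m=\lceil8S/(N\log n)\rceil$. Join every pair in $A\times B$ by an edge, with independent uniform weights in $\{n+1,\dots,2n\}$. Each such edge is the unique shortest path between its ends. Shortest paths between two vertices of $A$, or two of $B$, have two edges. So the convention at the start of Section 3 applies.

A fixed function $h$ agrees with at least half of these weights with probability at most
$$2^{mN}n^{-mN/2}\le n^{-mN/4}.$$
The scheme has at most $n^{mN/8}$ members. So for some choice of weights, every member disagrees with at least half of them. For a consistent member, each disagreement is an underestimate. Again (5) gives the claim.

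For optimality, use Theorem 1(a). With polynomially bounded integer weights and $\varepsilon=1/n$, each coordinate takes $O(\log n)$ bits. If $S$ exceeds a large enough multiple of $n\log n$, take $d=\Theta(S/(n\log n))$. Otherwise use the zero heuristic, whose overhead is at most $n$. ∎

**Proof of Theorem 5.** Let $m=\lfloor n/3\rfloor$. For a pattern $R$ with no full column, start from the graph $H_R$ of Section 4. For each $y$, add a vertex $\bar b_y$ adjacent to exactly those $a_x$ with $(x,y)\notin R$. Attach the at most two remaining vertices to $a_1$. The graph has diameter 3, and $\delta(\bar b_y,b_y)=3$ for every $y$.

We choose $R$ so that every consistent heuristic in the class has $h(a_x,b_y)<2$ for at least $m^2/5$ pairs outside $R$.

- For norms, use Lemma 12 and the proof of (3), which applies to every $m\ge100(d+1)$.
- For a scheme, apply Lemma 11 to the sets $\{(x,y):h(a_x,b_y)\ge2\}$. An empty or full column occurs with probability at most $2m2^{-m}$, so it can also be avoided.

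Given such an $h$, some column $y$ contains at least $m/5$ of these pairs. Each of them satisfies
$$\delta(\bar b_y,a_x)+h(a_x,b_y)<3.$$
So the query $(\bar b_y,b_y)$ scans at least $m/5$ neighbors of $\bar b_y$. At most one of them is on the returned path, and the overhead is at least $m/5-1$. ∎

## 7. What remains open

Theorems 1, 2(a), 2(b), 3, 4(b) and 5 are tight up to constant factors. Theorem 2(c) leaves a factor $2^{O(\sqrt{\log d})}$, and Theorem 4(a) is within a factor $O(\log n)$ of the upper bound. I do not know whether Theorem 1(a) holds for the common rule that prefers the smallest value of $h$ and then the smallest vertex number.

## References

- **[AAC]** *AAC: Admissible-by-Architecture Differentiable Landmark Compression for ALT.* arXiv:2604.20744, 2026.
- **[AMS]** N. Alon, A. Moitra, B. Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. STOC 2012.
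- **[AR]** J. Arias-de-Reyna, L. Rodríguez-Piazza. Finite metric spaces needing high dimension for Lipschitz embeddings in Banach spaces. *Israel J. Math.* 79, 1992.
- **[DL]** M. Deza, M. Laurent. *Geometry of Cuts and Metrics.* Springer, 1997.
- **[DS]** P. Dietz, D. Sleator. Two algorithms for maintaining order in a list. STOC 1987.
- **[EIX]** T. Eden, P. Indyk, H. Xu. Embeddings and labeling schemes for A\*. ITCS 2022, LIPIcs 215, 62:1–62:19. arXiv:2111.10041.
- **[HNR]** P. Hart, N. Nilsson, B. Raphael. A formal basis for the heuristic determination of minimum cost paths. *IEEE Trans. Systems Science and Cybernetics* 4, 1968.
- **[KUV]** A. Kosowski, P. Uznański, L. Viennot. Hardness of exact distance queries in sparse graphs through hub labeling. PODC 2019.
- **[Ma]** J. Matoušek. On the distortion required for embedding finite metric spaces into normed spaces. *Israel J. Math.* 93, 1996.
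- **[RBG]** L. Rónyai, L. Babai, M. Ganapathy. On the number of zero-patterns of a sequence of polynomials. *J. Amer. Math. Soc.* 14, 2001.
- **[TB]** *Expansion Counts under Standard A\* Tie-Breaking Strategies on the Final Plateau.* arXiv:2609.23293, 2026.
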